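\documentclass[12pt,letterpaper]{article}
\usepackage{jheppub}
\usepackage{amsmath,graphicx}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\GeV}{\,\mathrm{GeV}}

\title{Probing rare $B$-meson decays into four muons without reconstructing the hadrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Light scalars coupled to the $b\to s$ current are being searched for in fully reconstructed decays such as $B^+\to K^+\mu^+\mu^-\mu^+\mu^-$. We show that smaller branching ratios can be tested using the muons alone. For a single muonphilic scalar $a$ of any mass, we bound the decays with a kaon by $B_s^0\to aa$. With left-handed quark couplings and $m_a=1$ GeV, published data then give $\BR(B^+\to K^+aa)<1.3\times10^{-10}$ and $\BR(B^0\to K^{*0}aa)<6.4\times10^{-11}$ at the 95\,\% CL. The reach of LHCb Upgrade II improves from $9\times10^{-12}$ and $2.7\times10^{-11}$ to $3.2\times10^{-12}$ and $1.5\times10^{-12}$. For two scalars of similar mass the $B_s^0$ decay is suppressed, and we propose an inclusive search for two dimuon peaks at one displaced vertex. We extract its efficiency and its background from the LHCb measurement of $J/\psi\to\mu^+\mu^-\mu^+\mu^-$. Under stated assumptions, it would test the $K^+$ channel down to about $10^{-10}$ with Run~2 data, five times below the best direct limit from the same data.}

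\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

A new confining sector typically contains heavy vector resonances $V$ together with much lighter pseudo-Goldstone scalars. If $V$ changes quark flavour and the scalars decay into muons, $b$ hadrons acquire decays into four or more muons. Similar signals arise with hidden sectors~\cite{BPR,NS} and sgoldstinos~\cite{DG}.

Chala, Egede and Spannowsky~\cite{CES} proposed the channels $B^+\to K^+aa$, $B^0\to K^{*0}aa$ and $B^+\to D^+aa$, with $a\to\mu^+\mu^-$. They estimated that LHCb Upgrade II can test branching ratios of $9\times10^{-12}$, $2.7\times10^{-11}$ and $3.2\times10^{-10}$, respectively. The proposal was extended to two scalars in Ref.~\cite{Blance} and to long-lived scalars in Ref.~\cite{Cid}.

LHCb has since performed two searches. The first one~\cite{LHCb21} found
\begin{equation}\label{eq:Bslimit}
 \BR(B_s^0\to aa)<5.8\times10^{-10}
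\end{equation}
for a prompt scalar of mass 1 GeV. (All limits are at the 95\,\% CL, and all branching ratios include the decays of the scalars into muons.) The second one~\cite{LHCb26}, based on 5.4~fb$^{-1}$, includes the $K^+$ channel. Its limits range from $6\times10^{-10}$ to $5.4\times10^{-7}$, depending on the channel, the masses and the lifetime. We always compare with the smallest of these values. That search vetoes prompt dimuons within 70 MeV of the $\varphi$, so it does not cover $m_a=1$ GeV. We know of no search in the $K^{*0}$ or $D^+$ channels.

In this article we improve on these results in two ways, depending on the spin of the scalar pair. For spin zero, we derive an inequality that turns a limit on the $B_s^0$ decay into stronger limits on the decays with a kaon. For spin one there is no $B_s^0$ decay. In this case we sum over all $b$ hadrons and all recoiling systems. The price is the loss of the $B$ mass peak, so the background can no longer be assumed to vanish. We show that its size follows from a published LHCb fit~\cite{Jpsi}. Inclusive searches exist for single displaced dimuons~\cite{LHCbdimu,CMSdimu}, which were recast for long-lived scalars in Ref.~\cite{Cid}, and for pairs of energetic isolated dimuons~\cite{CMS4mu}. To our knowledge, none has been proposed for pairs of prompt scalars from $b$ decays.

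Section~\ref{sec:lagrangian} contains the decay rates and the inequality, which we specialise to two models in Section~\ref{sec:models}. Limits and prospects are obtained in Section~\ref{sec:reach}, and summarised in Section~\ref{sec:conclusions}.

\section{Generic Lagrangian}
\label{sec:lagrangian}

Below the mass of the mediator, we consider the interaction
\begin{equation}\label{eq:L}
 L=\left[\overline{s}\gamma_\mu(C_V+C_A\gamma_5)b+\text{h.c.}\right]J^\mu~,
\end{equation}
where $J^\mu$ is a Hermitian current of the new light fields. A vector with couplings $g_{23}^d$ to $\overline{s_L}\gamma_\mu b_L$ and $g'$ to $J^\mu$ gives $|C_V|=|C_A|=|g_{23}^dg'|/(2m_V^2)$. By the quark equations of motion, the choice $J^\mu=\partial^\mu O$ also describes the operators $\overline{s}b\,O$ and $\overline{s}\gamma_5b\,O$, and hence scalar mediators.

Let $F$ be a final state created by $J^\mu$, with total momentum $q$. After integrating over its phase space, Lorentz invariance leaves two non-negative functions,
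\begin{equation}\label{eq:rho}
 \int d\Phi_F\,\langle0|J^\mu|F\rangle\langle F|J^\nu|0\rangle=\frac{1}{16\pi}\left[\rho_0(q^2)\,q^\mu q^\nu+\rho_1(q^2)\,(q^\mu q^\nu-q^2g^{\mu\nu})\right],
\end{equation}
which correspond to spin zero and spin one. Contracting with $\langle0|\overline{s}\gamma_\mu\gamma_5b|\overline{B}{}_s^0\rangle=if_{B_s}q_\mu$ and dividing by $2m_{B_s}$ gives
\begin{equation}\label{eq:Bs}
 \Gamma(B_s^0\to F)=\frac{|C_A|^2}{512\pi^3}I_{B_s}~,\qquad I_{B_s}=16\pi^2f_{B_s}^2m_{B_s}^3\,\rho_0(m_{B_s}^2)~.
\end{equation}
With $f_{B_s}=0.2303$ GeV~\cite{FLAG}, the coefficient of $\rho_0$ is $1295\GeV^5$.

For $B\to HF$ with $H=K,K^*$, we define $t_\pm=(m_B\pm m_H)^2$ and $\lambda=(t_+-q^2)(t_--q^2)$. The phase space factorises into $d\Phi_F$, $dq^2/(2\pi)$ and the two-body factor $\sqrt\lambda/(8\pi m_B^2)$. Therefore
\begin{equation}\label{eq:BH}
 \Gamma(B\to HF)=\frac{|C_H|^2}{512\pi^3}I_H~,\qquad I_H=\int_0^{t_-}dq^2\left[w_0^H\rho_0+w_1^H\rho_1\right],
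\end{equation}
with $C_K=C_V$ and $C_{K^*}=C_A$. The kernels are the hadronic tensors contracted with the two structures of Eq.~\ref{eq:rho}, multiplied by $\sqrt\lambda/m_B^3$. In terms of the standard form factors~\cite{HPQCD,BSZ} they read
\begin{align}\nonumber
 w_0^K&=\frac{\sqrt\lambda}{m_B^3}(m_B^2-m_K^2)^2f_0^2~,\qquad
 w_1^K=\frac{\lambda^{3/2}}{m_B^3}f_+^2~,\qquad
 w_0^{K^*}=\frac{\lambda^{3/2}}{m_B^3}A_0^2~,\\
 w_1^{K^*}&=\frac{\sqrt\lambda}{m_B^3}\left[\left|\frac{C_V}{C_A}\right|^2\frac{2q^2\lambda}{t_+}\mathcal{V}^2+2q^2t_+A_1^2+64m_B^2m_{K^*}^2A_{12}^2\right],\label{eq:w}
\end{align}
where the $K^*$ is treated as narrow. For a pair of scalars these widths are well known, also from studies of invisible decays~\cite{BPR,CES,Blance,Bird,KS,HMV}.\footnote{The $B_s^0$ and $K^+$ widths of Refs.~\cite{CES,Blance} are recovered for $|C_{V,A}|=|g_{23}^dg'|/m_V^2$. The factor $1/2$ from the chiral projector, which we keep, cancels in all ratios.}

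We parametrize the form factors with
\begin{equation}
 z(q^2)=\frac{\sqrt{t_+-q^2}-\sqrt{t_+-t_0}}{\sqrt{t_+-q^2}+\sqrt{t_+-t_0}}~,\qquad P_m=1-\frac{q^2}{(m\GeV)^2}~.
\end{equation}
For the kaon we take the lattice results of Ref.~\cite{HPQCD}, for which $t_0=0$ and
\begin{align}\nonumber
 f_0&=1.304\,(0.2545+0.210z+0.02z^2)/P_{5.729}~,\\
 f_+&=1.304\,(0.2545-0.71z+0.32z^2+0.45z^3)/P_{5.416}~.
\end{align}
For the $K^*$ we take the combined lattice and sum-rule fit of Ref.~\cite{BSZ}, for which $t_0=11.28\GeV^2$, $\zeta=z(q^2)-z(0)$ and
\begin{align}\nonumber
 A_0&=(0.37-1.37\zeta+0.13\zeta^2)/P_{5.366}~, & A_1&=(0.30+0.39\zeta+1.19\zeta^2)/P_{5.829}~,\\
 \mathcal{V}&=(0.38-1.17\zeta+2.42\zeta^2)/P_{5.415}~, & A_{12}&=(0.27+0.53\zeta+0.48\zeta^2)/P_{5.829}~.
\end{align}
We quote central values. The form factors induce errors of about $8\,\%$ in the $K$ rates and $20\,\%$ in the $K^*$ rates. The kernels are listed in Table~\ref{tab:w}. The integrals below follow by Simpson's rule, with the square-root behaviour at the end points integrated analytically.

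\begin{table}[t]
\centering
\resizebox{\textwidth}{!}{\begin{tabular}{|l|cccccccccccc|}\hline
$q^2$ [GeV$^2$] &0&2&4&6&8&10&12&14&16&18&20&22\\\hline
$w_0^K$ &15.8&16.2&16.5&16.9&17.3&17.6&17.9&18.0&17.9&17.3&15.6&10.4\\
$w_1^K$ &15.8&15.7&15.6&15.3&14.9&14.2&13.3&12.1&10.3&8.0&5.0&1.3\\
$w_0^{K^*}$ &18.5&18.4&18.1&17.4&16.5&15.0&13.0&10.2&6.5&2.1&--&--\\
$w_1^{K^*}$ &19.2&23.5&27.6&31.5&35.0&37.9&39.7&39.7&36.3&25.6&--&--\\\hline
\end{tabular}}
\caption{Kernels of Eq.~\ref{eq:w} in GeV$^3$, for $|C_V|=|C_A|$. They vanish at $t_-=22.90\GeV^2$ for the $K^+$ and at $t_-=19.22\GeV^2$ for the $K^{*0}$.}
\label{tab:w}
\end{table}

Suppose now that
\begin{equation}\label{eq:hyp}
 \rho_1=0~,\qquad \rho_0(q^2)\leq\rho_0(m_{B_s}^2)\quad\text{for}\quad q^2\leq m_{B_s}^2~.
\end{equation}
Then $I_H\leq\rho_0(m_{B_s}^2)\int w_0^H\,dq^2$, and the unknown function cancels in $I_H/I_{B_s}$. The remaining integral is $377\GeV^5$ for the $K$ and $252\GeV^5$ for the $K^*$.

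The measured $B_s^0$ branching ratio is an average over the light and heavy mass eigenstates~\cite{DeBruyn}. Whatever the phase of $C_A$, it satisfies
\begin{equation}\label{eq:tauL}
 \BR(B_s^0\to F)=\tfrac12\left[\tau_L\Gamma(B_L\to F)+\tau_H\Gamma(B_H\to F)\right]\geq\tau_L\,\Gamma(B_s^0\to F)~.
\end{equation}
Using $\tau_L=1.429$ ps, $\tau_{B^+}=1.638$ ps and $\tau_{B^0}=1.517$ ps~\cite{PDG}, we arrive at
\begin{align}\nonumber
 \BR(B^+\to K^+F)&\leq0.34\,|C_V/C_A|^2\,\BR(B_s^0\to F)~,\\
 \BR(B^0\to K^{*0}F)&\leq0.21\,\BR(B_s^0\to F)~.\label{eq:bound}
\end{align}
These bounds do not depend on the masses, lifetimes or decay modes of the new particles. The second one does not depend on the chirality of the quark coupling either.

The conditions in Eq.~\ref{eq:hyp} are met widely. Any gradient $J^\mu=\partial^\mu O$ has $\rho_1=0$. For $O=a^n$, $\rho_0$ is proportional to the $n$-body phase space. The two-body phase space is $\beta/(8\pi)$, with
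\begin{equation}\label{eq:beta}
 \beta=\left[1-\frac{(m_1+m_2)^2}{q^2}\right]^{1/2}\left[1-\frac{(m_1-m_2)^2}{q^2}\right]^{1/2},
\end{equation}
which grows with $q^2$. The $n$-body phase space is an integral of $\beta$ over $m_2^2$ with a positive weight independent of $q^2$, so it grows too. The operator $(\partial a)^2$ adds a factor $(q^2-2m_a^2)^2$, and an $s$-channel mediator of mass $m_S>m_{B_s}$ adds a factor $(m_S^2-q^2)^{-2}$. Both increase with $q^2$.

We also comment on $B^+\to D^+aa$, which was proposed in Ref.~\cite{CES} as a test of the operator $a^2(\overline{u_R}\gamma_\mu b_R)(\overline{d_R}\gamma^\mu c_R)/\Lambda^4$. At leading order in $1/N_c$, one current annihilates the $B$ and the other creates the $D$, so $|\mathcal{M}|=f_Bf_D(m_B^2+m_D^2-q^2)/(4\Lambda^4)$ and
\begin{equation}
 \Gamma=\frac{f_B^2f_D^2}{16\Lambda^8}\frac{1}{512\pi^3m_B^3}\int_{4m_a^2}^{t_-}dq^2\,(m_B^2+m_D^2-q^2)^2\sqrt\lambda\,\beta~.
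\end{equation}
For $m_a=1$ GeV, replacing each factor by its maximum bounds the integral by $8.8\times10^4\GeV^8$. With $f_B=0.190$ GeV and $f_D=0.212$ GeV~\cite{FLAG}, the branching ratio at this order is below $10^{-17}\,(\mathrm{TeV}/\Lambda)^8$. A sensitivity of $3.2\times10^{-10}$ thus tests only $\Lambda\lesssim0.12$ TeV, and we do not pursue this channel.

\subsection{Explicit models}
\label{sec:models}

The one-scalar model of Ref.~\cite{CES} has $J^\mu=a\partial^\mu a$. Its matrix element is $iq^\mu$. Including the factor $1/2$ for identical particles,
\begin{equation}
 \rho_0=\beta~,\qquad\rho_1=0~,
\end{equation}
so Eq.~\ref{eq:bound} holds for every $m_a$.

The two-scalar model of Ref.~\cite{Blance}, which is the one tested in Ref.~\cite{LHCb26}, has $J^\mu=a_1\partial^\mu a_2-a_2\partial^\mu a_1$. Its matrix element is $(p_1-p_2)^\mu$ up to a phase. This vector has a longitudinal part $q^\mu(m_1^2-m_2^2)/q^2$ and a transverse part of square $-q^2\beta^2$. Averaging over angles,
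\begin{equation}
 \rho_0=2\beta\,\frac{(m_1^2-m_2^2)^2}{q^4}~,\qquad\rho_1=\frac23\beta^3~.
\end{equation}
The $B_s^0$ decay disappears for $m_1\to m_2$, as noted in Ref.~\cite{Blance}.

Unless otherwise stated we take $|C_V|=|C_A|$, and we write $aa$ for the scalar pair in both models. We use three benchmark points:
\begin{align}\nonumber
 \text{BP1}&:\ \text{one scalar},\quad m_a=1\GeV~,\\\nonumber
 \text{BP2}&:\ \text{two scalars},\quad m_1\simeq m_2=1\GeV~,\\
 \text{BP3}&:\ \text{two scalars},\quad m_1=0.25\GeV~,\quad m_2=0.40\GeV~.
\end{align}
BP1 is the scenario of Ref.~\cite{CES}, and BP3 is the light four-muon benchmark of Ref.~\cite{LHCb26}. The corresponding integrals are given in Table~\ref{tab:I}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|cc|cc|cc|}\hline
 & $I_{B_s}$ & $I_K$ & $I_K^>$ & $I_{K^*}$ & $I_{K^*}^>$ & $R_K$ & $R_{K^*}$\\\hline
BP1 & 1201 & 242 & 180 & 125 & 64 & 0.95 & 2.00\\
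BP2 & 0 & 61.6 & 46.1 & 163 & 127 & 2.66 & 1.08\\
BP3 & 0.03 & 151 & 72 & 360 & 203 & 1.73 & 0.78\\\hline
\end{tabular}
\caption{Integrals of Eqs.~\ref{eq:Bs} and \ref{eq:BH} in GeV$^5$, and the ratios of Eq.~\ref{eq:R}. The superscript $>$ denotes the part with $q^2>10\GeV^2$.}
\label{tab:I}
\end{table}

For BP1, the exact $\rho_0$ sharpens Eq.~\ref{eq:bound} to
\begin{equation}\label{eq:BP1}
 \frac{\BR(B^+\to K^+aa)}{\BR(B_s^0\to aa)}\leq0.23\left|\frac{C_V}{C_A}\right|^2,\qquad
 \frac{\BR(B^0\to K^{*0}aa)}{\BR(B_s^0\to aa)}\leq0.11~.
\end{equation}
The first coefficient agrees with the two benchmark rates of Ref.~\cite{CES}, whose ratio is about $1/4$.

For BP2 and BP3 we need instead the branching ratio $\BR_>$ of an average $b$ hadron into $aa$ plus anything, with $q^2>10\GeV^2$. For a $B$ meson, the inclusive width is at least the sum of the $K$ and $K^*$ widths. At leading order in the heavy-quark expansion it is the same for $B^+$, $B^0$, $B_s^0$ and $b$ baryons~\cite{MW}. To this accuracy,
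\begin{equation}\label{eq:R}
 \BR_>\geq R_H\,\BR(B\to Haa)~,\qquad R_H=\frac{\tau_b}{\tau_B}\,\frac{I_K^>+I_{K^*}^>}{I_H}~,
\end{equation}
where $\tau_b\simeq1.55$ ps is the average lifetime. Counting only $B^+$ and $B^0$ mesons, for which isospin suffices, would multiply $R_H$ by about $0.7$.

\section{Reach of the LHCb}
\label{sec:reach}

We start with the one-scalar model. Combining Eqs.~\ref{eq:Bslimit} and \ref{eq:BP1}, existing data imply for BP1
\begin{equation}\label{eq:now}
 \BR(B^+\to K^+aa)<1.3\times10^{-10}~,\qquad\BR(B^0\to K^{*0}aa)<6.4\times10^{-11}~.
\end{equation}
The first limit is more than four times smaller than any in Ref.~\cite{LHCb26}, and it holds at a mass vetoed there. The second is already beyond the direct reach expected after Upgrade I~\cite{CES}.

Ref.~\cite{CES} projects limits on the $B_s^0$ decay of $9\times10^{-11}$ for Upgrade I (50~fb$^{-1}$) and $1.4\times10^{-11}$ for Upgrade II (300~fb$^{-1}$). With no further experimental assumption, Eq.~\ref{eq:BP1} gives an Upgrade II reach of $3.2\times10^{-12}$ in the $K^+$ channel and $1.5\times10^{-12}$ in the $K^{*0}$ channel. These improve on the direct searches by factors of about 3 and 18.

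The same reasoning applies to two scalars with a large mass splitting. The heavy four-muon benchmark of Ref.~\cite{LHCb26} has $m_1=2.00$ GeV and $m_2=2.75$ GeV. In GeV units, $q^2$ then lies between $22.56$ and $22.90$. There $w_0^K\simeq11.9\sqrt{22.90-q^2}$ and $\rho_0\simeq0.0102\sqrt{q^2-22.56}$, while the spin-one term is negligible. Thus $I_K=5.5\times10^{-3}$ and $I_{B_s}=18.3$, and
\begin{equation}
 \BR(B^+\to K^+a_1a_2)\leq3.4\times10^{-4}\,\BR(B_s^0\to a_1a_2)~.
\end{equation}
Even the weakest limit of that search bounds the left-hand side by $1.9\times10^{-10}$.

For BP2 and BP3 the $B_s^0$ decay is of no use, and we turn to the inclusive search. LHCb has already selected a suitable sample. The ``secondary'' category of Ref.~\cite{Jpsi} consists of four muons that form a vertex displaced from the $pp$ collision, with no hadron required. Its classifier uses the transverse momentum, pseudorapidity, vertex quality and pointing angle of the candidate, and muon identification. No invariant mass enters the classifier. The data are the 5.4~fb$^{-1}$ also used in Ref.~\cite{LHCb26}.

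Let $Q=\sqrt{q^2}$ be the four-muon mass, and let $s_1,s_2$ be the squared masses of two disjoint neutral dimuons, measured with resolution $\sigma_s$. We propose to keep this selection and to require
\begin{equation}\label{eq:cuts}
 \sqrt{10}\GeV<Q<4.8\GeV~,\qquad(s_1-m_1^2)^2+(s_2-m_2^2)^2<(2\sigma_s)^2~.
\end{equation}
The first condition removes $J/\psi\to\mu^+\mu^-\mu^+\mu^-$. The second keeps a fraction $1-e^{-2}=0.865$ of a Gaussian signal. Ref.~\cite{Jpsi} also demands dimuon masses below 2.9 GeV. We replace this by vetoes of the $J/\psi$ and $\psi(2S)$, which makes no difference at $Q=m_{J/\psi}$.

The efficiency is fixed by $b\to J/\psi X$ followed by $J/\psi\to\mu^+\mu^-\mu^+\mu^-$, which has the same parents and topology as our signal. The branching ratios of the two steps are $(1.16\pm0.10)\,\%$~\cite{PDG} and $(1.13\pm0.11)\times10^{-6}$, and the fitted yield is $N\pm\delta N=286\pm30$~\cite{Jpsi}. One selected event therefore corresponds to a branching ratio per $b$ hadron of
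\begin{equation}\label{eq:alpha}
 \alpha=\frac{1.16\times10^{-2}\times1.13\times10^{-6}}{286}=4.6\times10^{-11}~.
\end{equation}

The same fit bounds the background, because a large background would have produced a large $\delta N$. Near the peak we write the density of candidates as $\nu(Q)=Ng(Q)+n_0$. Here $n_0$ is the continuum from all sources, including misidentified hadrons, and we approximate the line shape $g$ by a normalised Gaussian of width $\sigma_Q$. Both $N$ and $\sigma_Q$ were free in the fit. The Fisher matrix for $(N,\log\sigma_Q)$ is $\mathcal{F}_{ij}=\int dQ\,\partial_i\nu\,\partial_j\nu/\nu$. Further free parameters can only increase the error, so $\delta N^2\geq(\mathcal{F}^{-1})_{11}$.

Define $h=\partial g/\partial\log\sigma_Q$ and $u=\sum_j(\mathcal{F}^{-1})_{1j}\,\partial_j\nu/\nu$. By construction,
\begin{equation}
 \int ug=1~,\qquad\int uh=0~,\qquad(\mathcal{F}^{-1})_{11}=\int u^2\nu=N\int u^2g+n_0\int u^2~.
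\end{equation}
The Cauchy--Schwarz inequality gives $\int u^2g\geq(\int ug)^2=1$. With $G=1/(2\sqrt\pi\sigma_Q)$, the Gaussian integrals are $\int g^2=G$, $\int gh=-G/2$ and $\int h^2=3G/4$. Hence $\int(g+2h/3)^2=2G/3$. Since $\int u\,(g+2h/3)=1$, the same inequality gives $\int u^2\geq3/(2G)$. Altogether,
\begin{equation}\label{eq:n0}
 n_0\leq\frac{\delta N^2-N}{3\sqrt\pi\,\sigma_Q}~.
\end{equation}

It remains to bound $\sigma_Q$ from below. Neglecting the muon mass, errors in the track momenta shift $Q$ by $\delta Q/Q=\sum_ix_i\,\delta p_i/p_i$, where $x_i=p_i\cdot q/q^2$. The four $x_i$ add up to one, so $\sum_ix_i^2\geq1/4$. Independent momentum errors of at least $0.5\,\%$~\cite{Jpsi} then give $\sigma_Q\geq7.7$ MeV, and Eq.~\ref{eq:n0} becomes
\begin{equation}
 n_0\leq1.5\times10^4\GeV^{-1}~.
\end{equation}
We use this largest value in what follows.

Only a small part of the continuum satisfies the second condition in Eq.~\ref{eq:cuts}. For four-body phase space with negligible muon mass, the normalised density in $(s_1,s_2)$ is $12\beta/Q^4$, with $\beta$ given by Eq.~\ref{eq:beta}. There are $k=2$ ways of assigning the muons to the scalars if $m_1=m_2$, and $k=4$ otherwise. The signal region has area $4\pi\sigma_s^2$. For a luminosity of $\ell\times5.4$~fb$^{-1}$, the number of background events is
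\begin{equation}\label{eq:bkg}
 N_b=\kappa\,\ell\,n_0\,4\pi\sigma_s^2\,k\int_{\sqrt{10}\GeV}^{4.8\GeV}dQ\,\frac{12\beta}{Q^4}~.
\end{equation}
The factor $\kappa$ equals one if the continuum is flat in $Q$ and follows phase space. The integral is $0.076\GeV^{-3}$ for BP2 and $0.089\GeV^{-3}$ for BP3.

According to Ref.~\cite{LHCb21}, $\sigma_s$ grows roughly linearly from $0.003$ to $0.15\GeV^2$ across the dimuon spectrum of $B_s^0$ decays, which ends at $26.6\GeV^2$. We therefore take $\sigma_s=0.009\GeV^2$ for BP2 and $0.0035\GeV^2$ for BP3. This gives
\begin{equation}
 N_b=2.3\,\kappa\ell\quad(\text{BP2})~,\qquad N_b=0.82\,\kappa\ell\quad(\text{BP3})~.
\end{equation}
In Run~2 the two dimuon peaks thus remove almost all the background, without any help from the $B$ mass.

Resonant backgrounds are not described by Eq.~\ref{eq:bkg}, and our estimates do not apply on the $\eta$, $\omega$ and $\varphi$ peaks. The closest one to our benchmarks is $\varphi\varphi$, for BP2. Even if $1\,\%$ of all $b$ hadrons produced two $\varphi$ mesons, the Run~2 yield would be $10^{-2}(2.9\times10^{-4})^2/\alpha\simeq18$ events. Each $\varphi$ is reconstructed within 10 MeV of 1 GeV with a probability of about $8\,\%$, which leaves fewer than $0.2$ events.

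We approximate the median upper limit on the signal yield by $N_{95}=2+\sqrt{1+4N_b}$. For $N_b=0$, $1$, $3$ and $100$ this gives $3$, $4.2$, $5.6$ and $22$, against $3.0$, $4.1$, $5.4$ and $21$ for the Poisson CL$_s$ limit~\cite{Read}. The expected limits are then
\begin{equation}\label{eq:reach}
 \BR_>^{95}=\frac{\alpha\,N_{95}}{0.865\,r\,\ell}~,\qquad\BR(B\to Haa)<\frac{\BR_>^{95}}{R_H}~,
\end{equation}
where $r$ is the ratio of the selection efficiencies for the signal and for the $J/\psi$ decay. Table~\ref{tab:limits} shows the results for $r=\kappa=1$. As in Ref.~\cite{CES}, we keep the detector performance unchanged in the upgrades.

\begin{table}[t]
\centering
\resizebox{\textwidth}{!}{\begin{tabular}{|l|l|c|c|c|}\hline
\textbf{Decay} & \textbf{Method} & \textbf{LHCb} & \textbf{Upgrade I} & \textbf{Upgrade II}\\\hline
$b\to Xaa$, $q^2>10\GeV^2$ & inclusive, BP1 and BP2 & 28 & 6.5 & 2.4\\
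 & inclusive, BP3 & 22 & 4.4 & 1.5\\\hline
$B^+\to K^+aa$ & direct, measured~\cite{LHCb26} & $\geq\mathbf{60}$ & -- & --\\
 & direct, projected~\cite{CES} & 37 & 5 & 0.9\\
 & from $B_s^0\to aa$, BP1 & \textbf{13} & 2.1 & 0.32\\
 & inclusive, BP2 & 10 & 2.4 & 0.9\\
 & inclusive, BP3 & 12 & 2.5 & 0.9\\\hline
$B^0\to K^{*0}aa$ & direct, projected~\cite{CES} & 100 & 16 & 2.7\\
 & from $B_s^0\to aa$, BP1 & \textbf{6.4} & 1.0 & 0.15\\
 & inclusive, BP2 & 25 & 6.0 & 2.2\\
 & inclusive, BP3 & 28 & 5.6 & 1.9\\\hline
\end{tabular}}
\caption{Limits on the branching ratios in units of $10^{-11}$. Bold entries follow from data, and the others are projections. In the LHCb column, the inclusive entries and Ref.~\cite{LHCb26} use 5.4~fb$^{-1}$, and the rest use 9~fb$^{-1}$.}
\label{tab:limits}
\end{table}

The values $r=\kappa=1$ are assumptions, which only the collaboration can check. We expect the first to be conservative. Our signal has a larger $Q$ than the $J/\psi$, whose four-muon decay moreover favours a soft muon pair. The 145 decays $B_s^0\to J/\psi\varphi\to\mu^+\mu^-\mu^+\mu^-$ found in Ref.~\cite{LHCb26} support this. Their branching ratio is $1.74\times10^{-8}$ and about one $b$ hadron in ten is a $B_s^0$, so their efficiency, with a different selection, is about four times that behind Eq.~\ref{eq:alpha}. The value of $\kappa$ can be read from the sidebands in $(s_1,s_2)$.

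The improvement survives large departures from either assumption. By Eq.~\ref{eq:reach}, the Run~2 limit on the $K^+$ channel stays below $6\times10^{-10}$, for both BP2 and BP3, if $\kappa<80$ at $r=1$ or if $r>1/4$ at $\kappa=1$. With the nominal values, BP3 is tested up to $m_V/\sqrt{g_{23}^dg'}=83$ TeV, compared with at most 56 TeV for the direct search.

There are three cases in which the inclusive search does not help. By Upgrade II it is limited by background, and it only matches the direct projection for the $K^+$. For BP1, $B_s^0\to aa$ remains the best probe of the coupling, so Eq.~\ref{eq:now} improves the limits on the kaon channels but not on $m_V$. Finally, for one scalar with $C_A=0$ the $B_s^0$ and $K^{*0}$ decays vanish and $R_K=0.70$. The inclusive reach is then $3.9\times10^{-10}$ in Run~2, no better than a direct search without the $\varphi$ veto.

\section{Conclusions}
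\label{sec:conclusions}

We have studied how well the decays $B\to K^{(*)}aa$ can be tested using only the muons. For a spin-zero final state whose spectral function grows with $q^2$, they are bounded by the corresponding $B_s^0$ decay through Eq.~\ref{eq:bound}. In the one-scalar model with left-handed couplings and $m_a=1$ GeV, existing data exclude branching ratios above $1.3\times10^{-10}$ for the $K^+$ and $6.4\times10^{-11}$ for the $K^{*0}$. Upgrade II can reach $3.2\times10^{-12}$ and $1.5\times10^{-12}$. A $K^{*0}$ signal violating Eq.~\ref{eq:bound} would rule out this whole class of models.

When the pair has spin one, the inclusive decay $b\to Xaa$ takes the place of the $B_s^0$ decay. The measurement of $J/\psi\to\mu^+\mu^-\mu^+\mu^-$ fixes the efficiency of a suitable selection and bounds its background at the $J/\psi$ mass. Extrapolating to larger masses, we expect one or two background events in Run~2 and a reach of about $10^{-10}$ for $B^+\to K^+a_1a_2$. This is a projection rather than a limit, but it lies a factor of five below the best result obtained from the same data, and it uses a selection that LHCb has already validated.

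\end{document}
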